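# Instance-Optimal Policies for a Knapsack of Unknown Capacity

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the oblivious knapsack problem, items are tried one at a time against a hidden capacity. An item that fits stays for good, and one that does not is dropped. Disser, Klimm, Megow, and Stiller showed that half of the optimum can always be secured, and that some instances allow no more. We ask for the best policy for the instance at hand.

We give an efficient polynomial-time approximation scheme: for every instance, it finds an adaptive policy whose robustness factor is within $1+\varepsilon$ of the best possible. The problem is strongly NP-hard, so no fully polynomial scheme exists unless P = NP. Our scheme extends to randomized policies whose guarantee must also hold when extra capacity is granted. This condition is automatic for unit densities, and under it the optimal worst-case randomized factor is computable to any precision. Finally, the best universal, the best randomized, and the best randomized universal policy are all NP-hard to approximate within some constant. Thus, unless P = NP, exactly one of the four natural classes of policies admits an approximation scheme.

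## 1 Introduction

In the *oblivious knapsack problem*, the sizes and values of the items are known, but the capacity is not. A policy offers the items one after another. An offered item is packed irrevocably if it fits and is rejected otherwise. A general, or *adaptive*, policy may react to these outcomes, while a *universal* policy is a fixed order. A policy is $\alpha$-robust if, whatever the capacity, it collects a $1/\alpha$-fraction of the optimum for that capacity.

Disser, Klimm, Megow, and Stiller [4] determined the worst case for deterministic policies: the factor is 2 in general and the golden ratio for unit densities. A given instance may allow a factor much closer to 1. They also proved that deciding whether an instance has an $\alpha$-robust universal policy is coNP-hard, but the gap in that reduction is exponentially small. This leaves open whether an essentially best policy can be computed. Even the existence of a short description is unclear, since a decision tree can have exponentially many nodes.

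We show that, for every $\varepsilon>0$, an adaptive policy within a factor $1+\varepsilon$ of the best one can be computed in time $2^{O(\varepsilon^{-3}\log(1/\varepsilon))}$ times a fixed polynomial. We use no extra capacity and make no assumption on the sizes or values. The difficulty is that sizes cannot be rounded: an arbitrarily small change may alter which items fit. We therefore keep sizes exact and show that a policy can *forget* most of its history. Polynomially many memory states suffice to imitate every policy at all capacities simultaneously.

The same method applies to randomized policies, whose power was left open in the journal version of [4]. Call a randomized policy *strongly* robust if its guarantee survives an adversary who may enlarge the knapsack after seeing the random choices. For deterministic policies, and for all policies under unit densities, this is ordinary robustness. We give an approximation scheme for the best strongly robust randomized policy. We also show that the optimal worst-case factor of such policies can be computed to any precision.

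Matching hardness results complete the following picture for ordinary robustness on general instances. The negative entries assume P ≠ NP.

| | deterministic | randomized |
|---|---|---|
| adaptive | EPTAS (Theorem 2), no FPTAS (Theorem 11) | no PTAS (Theorem 12) |
| universal | no PTAS (Theorem 12) | no PTAS (Theorem 12) |

In particular, fixed orders are as good as decision trees in the worst case, yet the best fixed order is harder to approximate than the best decision tree.

We do not determine the numerical value of the worst-case randomized factor, since our procedure for computing it is far too slow to run. For general densities, we also do not know whether its strong and ordinary versions coincide.

### Related work

The closest earlier result is due to Megow and Mestre [14]. They introduced instance-sensitive guarantees and gave a PTAS for the model in which packing ends at the first rejection. There, every policy is an order and every packing is a prefix of it. Neither property holds when packing continues after a rejection, and the packed value need not even be monotone in the capacity.

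Robustness factors go back to Hassin and Rubinstein [8]. Kawase, Sumita, and Fukunaga [12] and Klimm and Knaack [13] prove worst-case guarantees for submodular objectives under an unknown capacity. The former also show that randomized policies cannot beat $9/8$ in the worst case, even for additive values.

We borrow several techniques. Scaling values and treating items of small value by density go back to Ibarra and Kim [10]. Using only the smallest items of each value class is standard, see Chekuri and Khanna [3]. Approximation schemes for incremental knapsack, where capacities are known and solutions are nested, were given by Faenza and Malinović [5] and Aouad and Segev [1]. The latter is close to ours in spirit, as it prunes the state space of an exponential dynamic program.

Computing randomized robust solutions from approximate best responses is also a known method, see Kawase and Sumita [11] and the survey [2]. Theorem 9 is a competitive-ratio approximation scheme in the sense of Günther, Maurer, Megow, and Wiese [7], and it uses the shifting technique of Hochbaum and Maass [9].

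## 2 Preliminaries

An instance is a set $\mathcal I$ of $n$ items with rational values $v(i)\ge0$ and sizes $l(i)>0$. Both functions extend additively to sets and sequences. The *density* of $i$ is $v(i)/l(i)$. We write $\mathrm{OPT}(\mathcal I,C)$, or just $\mathrm{OPT}(C)$, for the largest value of a set of size at most $C$.

A *policy* $P$ is a binary decision tree. Each inner node offers an item and has a *success* child and a *failure* child, and no item occurs twice on a path. The set packed at capacity $C$ is $P(C)$. The policies we construct may stop early, since offering the remaining items afterwards cannot hurt. The *main path* of a policy is the order in which it offers items when all of them fit. A *universal* policy offers the items in the same order on every path. A *randomized* policy is a distribution over policies, and it is universal if all policies in its support are.

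A possibly randomized policy is *$\alpha$-robust* if $\alpha\,\mathbb E[v(P(C))]\ge\mathrm{OPT}(C)$ for all $C$. The least such $\alpha\ge1$ is its *robustness factor*. The *guarantee* of a deterministic policy is

$$g_P(C)=\min_{C'\ge C}v(P(C')).$$

A policy is *strongly $\alpha$-robust* if $\alpha\,\mathbb E[g_P(C)]\ge\mathrm{OPT}(C)$ for all $C$. This implies $\alpha$-robustness.

Call an instance *undominated* if $l(S)<l(i)$ implies $v(S)\le v(i)$ for all sets $S$ and items $i$. This holds for unit densities and, more generally, whenever density is non-decreasing in size.

**Lemma 1.** *Strong and ordinary $\alpha$-robustness coincide for deterministic policies. On undominated instances they also coincide for randomized policies.*

*Proof.* The first claim holds because OPT is non-decreasing. For the second, let $C<C'$. If the runs of $P$ at these capacities differ, they first differ at an item $i$ that fits for $C'$ but not for $C$. The items packed afterwards for $C$ have total size less than $l(i)$, and hence total value at most $v(i)$. Thus $v(P(C))\le v(P(C'))$, and so $g_P(C)=v(P(C))$. ∎

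We use one result of [4]: every instance has a deterministic 2-robust policy. Throughout, $\varepsilon>0$ is small and $1/\varepsilon$ is an integer.

## 3 Approximating the Best Policy

In this section we prove our main result.

**Theorem 2.** *Let $\alpha$ be the best robustness factor of a deterministic policy for $\mathcal I$. A deterministic $(1+\varepsilon)\alpha$-robust policy can be computed, as an explicit decision tree, in time $2^{O(\varepsilon^{-3}\log(1/\varepsilon))}$ times a polynomial in the input length.*

It follows from a more general statement, which optimizes any separable monotone objective of the guarantees at given capacities.

**Theorem 3.** *Let $0\le C_1<\dots<C_K$, and let $f_1,\dots,f_K:\mathbb Q_{\ge0}\to\{0,\dots,U\}$ be non-decreasing and computable in polynomial time. One can compute a policy $P$ and numbers $\gamma_k\le g_P(C_k)$ such that every deterministic policy $Q$ satisfies*

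$$\sum_k f_k(\gamma_k)\ \ge\ \sum_k f_k\big((1-\varepsilon)\,g_Q(C_k)\big).$$

*The running time is $2^{O(\varepsilon^{-3}\log(1/\varepsilon))}$ times a polynomial in $K$, $U$, and the input length.*

We first describe what a policy needs to remember. Let $q=4/\varepsilon$. Round every positive value down to an integer power of $1+1/q$, and denote the rounded values by $\bar v$. Then $(1-1/q)v\le\bar v\le v$. Items with equal rounded value form a *class*, and each class is sorted by size. Separately, we number all items $1,\dots,n$ by non-increasing $\bar v(i)/l(i)$. All ties are broken in a fixed way.

For an integer $e$ and $p\in\{0,\dots,n\}$, let

$$D(e,p)=\{\,i\le p : 0<\bar v(i)\le q^{e-1}\}.$$

Let $N(e)$ be the set of items with $q^{e-2}<\bar v(i)<q^{e+1}$ that are among the $q^3$ smallest of their class. A *state* is the empty set or a set of the form

$$N\cup D(e,p)\cup D(e-1,p'),\qquad N\subseteq N(e),\quad |N|\le q^3,$$

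where $\bar v(i)/q<q^e\le n\,\bar v(i)$ for some item $i$. There are $O(n^2)$ choices of $e$, and $|N(e)|=O(q^4\log q)$. Hence there are at most $2^{O(q^3\log q)}n^4$ states.

A *move* is a triple $(Y,i,Y')$ of two states and an item with $Y'\subseteq Y\cup\{i\}$. It packs $i$ and may forget some packed items. A *walk* is a sequence of consecutive moves starting from $\emptyset$. Its *load* is the total size of the items of its moves, counted with multiplicity.

Algorithm 1 turns a sequence $X$ of distinct items into a walk $W(X)$. It reads $X$ one item at a time, so extending $X$ extends $W(X)$. We need it only for the analysis.

> **Algorithm 1: Follow$(X)$**
>
> Start with $V=w=0$, and with $N_e=\emptyset$ and $p_e=0$ for all $e$. For the current value of $e$, write $M=N_e\cup N_{e-1}\cup D(e,p_e)\cup D(e-1,p_{e-1})$. For each item of $X$, perform the following *step*.
>
> 1. If the item is the $k$-th one of its class in $X$, let $i$ be the $k$-th smallest item of that class.
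> 2. Add $\bar v(i)$ to $V$. If $V=0$, the step is *small* and ends here. Otherwise, set $e=\lfloor\log_q V\rfloor$.
> 3. If $\bar v(i)>q^{e-1}$, the step is *large*. Add $i$ to $N_e$, add $\bar v(i)$ to $w$, and move with item $i$ to $M$.
> 4. Otherwise, the step is *small*. While $D(e,n)\setminus M$ is nonempty and its first item $j$ satisfies $w+\bar v(j)\le V$, set $p_e=j$, add $\bar v(j)$ to $w$, and move with item $j$ to $M$.

We prove that the walk needs no more room than $X$ and remembers almost as much value.

**Lemma 4.** *Let $X$ be a nonempty sequence of distinct items, and let $X^-$ be $X$ without its last item. Then $W(X)$ is a walk with the following properties.*

1. *Its load is at most $l(X)$.*
2. *Its last state has value at least $(1-\varepsilon)v(X)$.*
3. *If the last step is small, then the last state of $W(X^-)$ and all later states have value at least $(1-\varepsilon)v(X)$.*

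*Proof.* The replacement in line 1 preserves the rounded value of every prefix of $X$ and does not increase its size. We may therefore assume that it changes nothing, provided we prove the value bounds in the form $(1-3/q)\bar v(X)$. Indeed, $(1-3/q)(1-1/q)\ge1-\varepsilon$. We call $e$ the *epoch* of a step. Epochs never decrease.

*The moves are legal.* In epoch $e$ we have $V<q^{e+1}$, so fewer than $q^3$ items of rounded value above $q^{e-2}$ have been read. They are the smallest items of their classes. Hence $N_e\cup N_{e-1}$ is a subset of $N(e)$ with at most $q^3$ items, and $M$ is a state.

Each move adds only its own item to $M$. In line 4 this holds because all items of $D(e,n)$ before $j$ already lie in $M$. When the epoch increases, $M$ can only shrink. Thus $M$ is always contained in the current state of the walk, and all moves are legal. In particular, every item of $M$ has been moved.

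We also note the following fact.

$(*)$ In epoch $e$, every item read so far with $\bar v(i)>q^{e-1}$ has been moved, since its own step was large.

*Value.* The variable $w$ is the total rounded value of all moves. We claim that, after every step,

$$V-q^{e-1}\le w\le V.\tag{1}$$

The upper bound is immediate. A large step raises $w$ and $V$ equally. If a small step ends because $w+\bar v(j)>V$, the lower bound follows from $\bar v(j)\le q^{e-1}$. If it ends because $D(e,n)\subseteq M$, then by $(*)$ every item of positive value read so far has been moved, and $w\ge V$. This proves (1).

An item moved in epoch $e-1$ or $e$ stays in $M$ until epoch $e$ ends. Small steps move only items outside $M$, and the item of a large step has never been moved before. So the moves of epochs $e-1$ and $e$ use distinct items, all of which lie in $M$. By (1), the moves of earlier epochs have total rounded value below $q^{e-1}$. Hence

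$$\bar v(M)\ge w-q^{e-1}$$

throughout epoch $e$.

After a step, this gives $\bar v(M)\ge V-2q^{e-1}$. Throughout a small step, including its beginning, (1) for the preceding step gives $w\ge V-2q^{e-1}$, and so $\bar v(M)\ge V-3q^{e-1}$. As $q^e\le V$, properties 2 and 3 follow. They are trivial if $V=0$.

*Load.* Fix $x>0$. Call an item of positive value *expensive* if $l(i)/\bar v(i)>x$, and *cheap* otherwise. Let $w_x$ and $V_x$ be the contributions of expensive items to $w$ and $V$. We show by induction that $w_x\le V_x$ after every step.

This is clear for large steps and for small steps that move no expensive item. Suppose a small step moves an expensive item $j$. Every cheap item of $D(e,n)$ precedes $j$ and thus lies in $M$. By $(*)$, all cheap items read so far have then been moved. Hence $w-w_x\ge V-V_x$, and $w\le V$ yields $w_x\le V_x$.

The load of the walk is therefore $\int_0^\infty w_x\,dx\le\int_0^\infty V_x\,dx\le l(X)$. ∎

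Next, we assemble moves into trees. A *plan* is a binary tree with a state at every node. An inner node with state $Y$ carries a move $(Y,i,Y')$. Its success child has state $Y'$, and its failure child has state $Y$. The *load* of a node is the total size of the moves at which the path from the root takes the success edge.

A plan also assigns each index $k\in\{1,\dots,K\}$ to a leaf $\lambda_k$. At every inner node, the indices below the failure child must be smaller than those below the success child. The plan is *valid* if its root has state $\emptyset$ and each $\lambda_k$ has load at most $C_k$. The *credit* $\gamma_k$ is the minimum of

- the value of the state at $\lambda_k$, and
- the values $v(Y')$ over all moves $(Y,i,Y')$ at which the path to $\lambda_k$ takes the failure edge.

We prove that credits can be realized by a policy.

**Lemma 5.** *A valid plan can be converted in polynomial time into a policy $P$ with $g_P(C_k)\ge\gamma_k$ for all $k$.*

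*Proof.* The policy follows the plan and offers the item of each move. An item that is already packed counts as a success, and an item that was already rejected counts as a failure. At each node reached, the knapsack contains the state of that node, and the packed size is at most the load of that node.

Let $C\ge C_k$. While the run is on the path to $\lambda_k$, it takes every success edge of this path, because the resulting load is at most $C_k$. So the run either ends in $\lambda_k$, or it succeeds with a move $(Y,i,Y')$ at which the path fails. In both cases the packed value is at least $\gamma_k$. ∎

Conversely, one plan imitates a given policy at all the capacities $C_k$.

**Lemma 6.** *For every deterministic policy $Q$, there is a valid plan of depth at most $n^2$ with $\gamma_k\ge(1-\varepsilon)g_Q(C_k)$ for all $k$.*

*Proof.* Let $X_\nu$ be the sequence packed on the way to node $\nu$ of $Q$. The capacities that reach $\nu$ form an interval $[l(X_\nu),b_\nu)$. Working from the root, replace every node whose item fits for none of these capacities by its failure subtree. This changes no packing.

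Now every node is reached by some capacity. Moreover, if $\nu$ offers $i$ and $X=(X_\nu,i)$, then $Q$ packs exactly $X$ at capacity $l(X)$. Hence

$$g_Q(C)\le v(X)\quad\text{for all }C\le l(X).\tag{2}$$

We build the plan from the top. The copy of a node $\nu$ will have the last state and the load of $W(X_\nu)$. Copies of leaves are leaves. If $\nu$ is an inner node, we attach the moves that extend $W(X_\nu)$ to $W(X)$ as a path of success edges. The end of this possibly empty path is the copy of the success child of $\nu$. If the step is large, the path has one move, and its failure child is the copy of the failure child of $\nu$. If the step is small, all failure children along the path are leaves. A step has at most $n$ moves, so the depth is at most $n^2$.

To find $\lambda_k$, descend from the root and take a success edge exactly when the load of the success child is at most $C_k$. This assignment is ordered as required and makes the plan valid.

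We show that every term in the definition of $\gamma_k$ is at least $(1-\varepsilon)g_Q(C_k)$. Along the way, we maintain that $b_\nu>C_k$ whenever the descent visits the copy of $\nu$. This holds at the root and is inherited by success children.

Suppose the descent fails at a move $(Y,j,Y')$ of the step from $X_\nu$ to $X$. By Lemma 4(1), we have $C_k<l(X)$, so $g_Q(C_k)\le v(X)$ by (2). We distinguish two cases.

*First case: the step is large.* Then $v(Y')\ge(1-\varepsilon)v(X)$ by Lemma 4(2). The descent continues at the copy of the failure child $\nu'$, and $b_{\nu'}=l(X)>C_k$.

*Second case: the step is small.* The descent ends in a leaf with state $Y$. By Lemma 4(3), both $v(Y)$ and $v(Y')$ are at least $(1-\varepsilon)v(X)$.

Finally, suppose the descent ends in the copy of a leaf $\nu$ of $Q$. Since $b_\nu>C_k$, the capacity $\max\{C_k,l(X_\nu)\}$ reaches $\nu$. Thus $g_Q(C_k)\le v(X_\nu)$, and Lemma 4(2) bounds the value of the final state. ∎

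It remains to optimize over plans.

*Proof of Theorem 3.* By Lemmas 5 and 6, it suffices to maximize $\sum_k f_k(\gamma_k)$ over valid plans of depth at most $n^2$.

Consider plans of depth at most $d$ with root state $Y$ that assign only the indices in an interval $\mathcal K$. Their *slack* is $\min_{k\in\mathcal K}(C_k-\operatorname{load}(\lambda_k))$. Let $S(d,Y,\mathcal K,c,z)$ be the largest slack of such a plan with

$$\sum_{k\in\mathcal K}f_k(\min\{c,\gamma_k\})\ge z,$$

or $-\infty$ if there is none. Here $z\in\{0,\dots,KU\}$, and $c$ is $\infty$ or the value of a state.

For $\mathcal K=\emptyset$, we use a single leaf. The entry is $+\infty$ if $z=0$ and $-\infty$ otherwise. For $\mathcal K\ne\emptyset$, the entry is the largest of the following candidates.

- A single leaf gives $C_{\min\mathcal K}$, provided that $\sum_{k\in\mathcal K}f_k(\min\{c,v(Y)\})\ge z$.
- For $d\ge1$, choose a move $(Y,i,Y')$, write $z=z_0+z_1$, and split $\mathcal K$ into a lower part $\mathcal K_0$ and a nonempty upper part $\mathcal K_1$. This gives
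$$\min\big\{S(d-1,Y,\mathcal K_0,\min\{c,v(Y')\},z_0),\ \ S(d-1,Y',\mathcal K_1,c,z_1)-l(i)\big\}.$$

Requiring $\mathcal K_1\neq\emptyset$ loses nothing. A node with no index below its success child can be replaced by its failure subtree, which changes no relevant load and lowers no credit.

We return a plan for the largest $z$ with $S(n^2,\emptyset,\{1,\dots,K\},\infty,z)\ge0$. Every inner node of this plan lies on the path to some $\lambda_k$, so there are at most $Kn^2$ inner nodes. The running time is cubic in the number of states and polynomial in the other parameters. ∎

To apply Theorem 3, we need a short list of capacities that represents all others.

**Lemma 7.** *In time polynomial in $1/\varepsilon$ and the input length, one can compute capacities $C_1<\dots<C_K$ and numbers $0<t_k\le\mathrm{OPT}(C_k)$, with $K\le n^3/\varepsilon$, such that the following holds. Whenever $\mathrm{OPT}(C)>0$, some $k$ satisfies $C_k\le C$ and $t_k\ge(1-\varepsilon)\mathrm{OPT}(C)$.*

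*Proof.* For each item $j$ of positive value, take the items of value at most $v(j)$ and round their values down to multiples of $\varepsilon v(j)/n$. For each attainable positive total $t$, the usual knapsack dynamic program finds the least size of a set with this total. List all these pairs of size and total, keeping the largest total for each size. If $j$ is the most valuable item of an optimal packing, rounding costs that packing at most $\varepsilon v(j)\le\varepsilon\,\mathrm{OPT}(C)$. ∎

*Proof of Theorem 2.* Take the list from Lemma 7. For each $\rho\in\{\varepsilon,2\varepsilon,\dots,1\}$, apply Theorem 3 with $f_k(x)=1$ for $x\ge\rho t_k$ and $f_k(x)=0$ otherwise. Keep the largest $\rho$ for which the objective equals $K$, together with its policy $P$.

By Lemma 1, an optimal policy $Q$ has $g_Q(C_k)\ge t_k/\alpha$ for all $k$. So every $\rho\le(1-\varepsilon)/\alpha$ succeeds. Since $\alpha\le2$, the value we keep is at least $(1-3\varepsilon)/\alpha$. For a capacity $C$ and the index $k$ given by Lemma 7, we obtain

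$$v(P(C))\ge g_P(C_k)\ge\rho t_k\ge(1-4\varepsilon)\,\mathrm{OPT}(C)/\alpha.$$

Rescaling $\varepsilon$ completes the proof. ∎

## 4 Randomized Policies

We now use Theorem 3 to compute best responses to distributions over capacities.

**Theorem 8.** *Let $\alpha$ be the least number such that $\mathcal I$ has a strongly $\alpha$-robust randomized policy. Within the time bound of Theorem 2, one can compute $O(\varepsilon^{-2}\log(n/\varepsilon))$ policies whose uniform mixture is strongly $(1+\varepsilon)\alpha$-robust. On undominated instances, and in particular for unit densities, this mixture is within a factor $1+\varepsilon$ of the best of all randomized policies.*

*Proof.* We use the following guarantee of the multiplicative weights method [2]. In each round $\tau$, the method chooses a probability vector $y^\tau\in\mathbb R^K$ and then receives an arbitrary vector $m^\tau\in[0,1]^K$. After $T=O(\varepsilon^{-2}\log(K+1))$ rounds, every $k$ satisfies

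$$\frac1T\sum_\tau m^\tau_k\ \ge\ \frac1T\sum_\tau y^\tau\cdot m^\tau-\varepsilon.$$

Take the list from Lemma 7. Given $y$, apply Theorem 3 with

$$f_k(x)=\big\lfloor (K/\varepsilon)\,y_k\min\{1,x/t_k\}\big\rfloor,$$

and return the vector $m_k=\min\{1,\gamma_k/t_k\}$.

Both $t_k$ and $g_Q(C_k)$ are at most $\mathrm{OPT}(C_k)$. Hence $\min\{1,g_Q(C_k)/t_k\}\ge g_Q(C_k)/\mathrm{OPT}(C_k)$ for every policy $Q$. By averaging, some $Q$ in the support of a strongly $\alpha$-robust policy has $\sum_k y_k\min\{1,g_Q(C_k)/t_k\}\ge1/\alpha$. The floors lose at most $\varepsilon$ in total, so Theorem 3 gives

$$y\cdot m\ge(1-\varepsilon)/\alpha-\varepsilon\ge1/\alpha-2\varepsilon.$$

The uniform mixture of the $T$ computed policies therefore has $\mathbb E[g_P(C_k)]\ge(1/\alpha-3\varepsilon)t_k$ for all $k$. Guarantees are non-decreasing in $C$, and $\alpha\le2$. Lemma 7 thus yields $\mathbb E[g_P(C)]\ge(1-7\varepsilon)\mathrm{OPT}(C)/\alpha$ for all $C$, and we rescale $\varepsilon$. The last claim follows from Lemma 1. ∎

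We turn to the worst case, and allow real sizes and values for the rest of this section. Let $\beta$ be the supremum, over all instances, of the best strong robustness factor of a randomized policy. Let $\beta_N$ be the same supremum over instances with at most $N$ items. We show that small instances almost determine $\beta$.

**Theorem 9.** *For every integer $q\ge3$ and $N=q^{q+4}$,*

$$1/\beta_N-13/q\ \le\ 1/\beta\ \le\ 1/\beta_N.$$

*The same holds if both suprema are restricted to unit densities. Consequently, $\beta$ and the optimal randomized robustness factor for unit densities can both be computed to any precision.*

*Proof.* The second inequality is trivial. For the first, fix an instance $\mathcal I$ of positive total value. Choose $s\in\{0,\dots,q-1\}$ uniformly at random, and let $\theta_j=q^{s+jq}$ for $j\in\mathbb Z$. Let $\kappa_j$ be the least capacity with $\mathrm{OPT}(\kappa_j)\ge\theta_j$, or $\infty$ if there is none.

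*Small instances.* For each $j$, we define an instance $\mathcal I_j$. Call an item *big* if its value exceeds $\theta_j$ and its size is below $\kappa_{j+1}$. Its value is then below $\theta_{j+1}$. Form classes by rounding to powers of $1+1/q$ as before, and keep the $q^q$ smallest big items of each class.

Sort the items with value in $(0,\theta_j]$ by non-increasing density. Cut this list into consecutive *bundles* with value in $[\theta_j,2\theta_j)$, dropping a remainder of value below $\theta_j$. Each of the first $q^q$ bundles becomes one item of $\mathcal I_j$. Then $|\mathcal I_j|\le N$, and unit densities are preserved. Every item of $\mathcal I_j$ has size at least $\kappa_j$.

For $C<\kappa_{j+1}$, an optimal packing has value below $q^q\theta_j$. Replace its big items by the smallest big items of the same classes. Replace its other items by the longest prefix of bundles that has no larger total value. Neither replacement increases the size, so

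$$\mathrm{OPT}(\mathcal I_j,C)\ge(1-1/q)\,\mathrm{OPT}(C)-2\theta_j.\tag{3}$$

*Composition.* Draw $Q_j$ from a strongly $\beta_N$-robust policy for $\mathcal I_j$, and prune it as in Lemma 6. We define policies $R_j$ for $\mathcal I$ by increasing $j$. We begin with the empty policy at an index $j$ for which $\theta_{j+1}$ is below all positive values. We end at the largest $j$ with $\kappa_j<\infty$.

The policy $R_j$ follows $Q_j$. It packs a bundle item by item, skipping items that are already packed, and stops if one of them does not fit. There is one exception. The first time that $Q_j$ offers a bundle or stops, if the knapsack is still empty, $R_j$ runs $R_{j-1}$ instead. During this run, any item that would raise the packed size to $\kappa_j$ or more is treated as rejected without being offered. The replaced bundle, if there is one, then counts as a success.

For $C<\kappa_j$, we have $g_{R_j}(C)\ge g_{R_{j-1}}(C)$. Indeed, at any capacity $C'\ge C$, either $R_j$ packs a big item, which is worth more than $\mathrm{OPT}(C)$, or it reproduces the run of $R_{j-1}$ at some capacity in $[C,\kappa_j)$.

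For $\kappa_j\le C<\kappa_{j+1}$, we have $g_{R_j}(C)\ge g_{Q_j}(C)-4\theta_j$. To see this, run $R_j$ at a capacity $C'\ge C$. At a node $\nu$ of $Q_j$, the packed size is at most $l(X_\nu)$, and the packed value is at least $v(X_\nu)-2\theta_j$. A rejection during the step to $X$ therefore implies $C<l(X)$. As in Lemma 6, every visited node has $b_\nu>C$, so reaching a leaf gives $g_{Q_j}(C)\le v(X_\nu)$. If the run stops inside a bundle, (2) gives $g_{Q_j}(C)\le v(X)\le v(X_\nu)+2\theta_j$. The claim follows in both cases.

Now fix $C$ with $\mathrm{OPT}(C)>0$, and let $\theta_j$ be the largest threshold not exceeding $\mathrm{OPT}(C)$. The random shift gives $\mathbb E[\theta_j]\le2\,\mathrm{OPT}(C)/q$. By (3) and the two preceding claims, the final policy $R$ satisfies

$$\mathbb E[g_R(C)]\ge\frac{1-1/q}{\beta_N}\,\mathrm{OPT}(C)-6\,\mathbb E[\theta_j]\ge\Big(\frac1{\beta_N}-\frac{13}q\Big)\mathrm{OPT}(C).$$

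Finally, there are only finitely many policies on $N$ items. For rational $x$, the statement $\beta_N\le x$ is thus a first-order sentence over the ordered field of reals, and such sentences are decidable [15]. Binary search approximates $\beta_N$. For unit densities, strong and ordinary robustness agree by Lemma 1. ∎

## 5 Hardness

In this section, robustness is meant in the ordinary sense. All reductions use one construction, which forces a policy to reach prescribed values on a given set of items.

Let $\mathcal J$ be a set of items with integer sizes of at most $L$, where $L$ is an integer, and write $A(r)=\mathrm{OPT}(\mathcal J,r)$. Let *targets* $(c_k,w_k)$ be given, with integers $1<c_1<\dots<c_K<L$ and $w_k\ge0$. Set $c_0=1$ and $w_0=-v(\mathcal J)$. For integers $1\le r<L$, define

$$B(r)=\max_{k:\,c_k\le r}\big(w_k+A(r-c_k)\big).$$

With $\Lambda=100\,(v(\mathcal J)+\max_k w_k)$, the instance $\mathcal I$ consists of $\mathcal J$ and the following items.

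| item | size | value |
|---|---|---|
| $o$ | $1/2$ | $6\Lambda$ |
| $h$ | $3L$ | $4\Lambda$ |
| $a$ | $L$ | $3\Lambda-v(\mathcal J)$ |
| $u_k$, $0\le k\le K$ | $2L+c_k$ | $2\Lambda+v(\mathcal J)+w_k$ |
| $z$ | $4L$ | 20 times the value of all other items |

As in the reductions of [4], the dummy item $z$ makes large capacities harmless.

**Lemma 10.** *The following statements hold for general policies. They also hold if all policies in them are required to be universal.*

(a) *If $\mathcal J$ has a deterministic policy $P$ with $11\,v(P(r))\ge10B(r)$ for all $r$, then $\mathcal I$ has a deterministic $\frac{11}{10}$-robust policy.*

(b) *Let $\Pi$ be an order of $\mathcal J$ with $v(\Pi(2L))=v(\mathcal J)$. Put $B'(r)=w_k+v(\Pi(r-c_k))$ for the largest $k$ with $c_k\le r$. If $\mathcal J$ has a randomized policy $P$ with*
$$11\,\mathbb E[v(P(r))]+10B'(r)\ge20B(r)\quad\text{for all }r,$$
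*then $\mathcal I$ has a randomized $\frac{21}{20}$-robust policy.*

(c) *Let $R\subseteq\{1,\dots,L-1\}$ be nonempty and $0<\delta\le v(\mathcal J)$. Suppose that, for every deterministic policy $P$ for $\mathcal J$, the average of $\frac{10}{11}B(r)-v(P(r))$ over $R$ is at least $\delta$. Then the best deterministic and randomized robustness factors of $\mathcal I$ are at least $\frac{11}{10}+\frac{\delta}{48\Lambda}$ and $\frac{21}{20}+\frac{\delta}{48\Lambda}$, respectively.*

*Proof.* The policies for (a) and (b) begin with $z,o$. They are $\frac{21}{20}$-robust for $C\ge4L$. For $1/2\le C<4L$, every optimal packing contains $o$, so it suffices to consider capacities $x+1/2$ with an integer $0\le x<4L$.

Let $P_h$ offer $z,o,h,a$ and then run $P$. Let $P_a$ offer $z,o,a,u_K,\dots,u_0$ and then run $\Pi$. The values are as follows.

| $x$ | optimum | $P_h$ | $P_a$ |
|---|---|---|---|
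| $x<L$ | $\le6\Lambda+v(\mathcal J)$ | $\ge6\Lambda$ | $\ge6\Lambda$ |
| $L\le x<3L$ | $\le9\Lambda$ | $\ge9\Lambda-v(\mathcal J)$ | $\ge9\Lambda-v(\mathcal J)$ |
| $x=3L$ | $10\Lambda$ | $10\Lambda$ | $9\Lambda$ |
| $x=3L+r$, $r\ge1$ | $11\Lambda+B(r)$ | $10\Lambda+v(P(r))$ | $11\Lambda+B'(r)$ |

For (a), use $P_h$. For (b), use $P_h$ with probability $11/21$ and $P_a$ otherwise. Both claims follow from the table row by row.

For (c), consider only the capacities $3L+1/2$ and $3L+r+1/2$ with $r\in R$. At these capacities, $z$ never fits, and $o$ always fits without affecting any other item. Let a randomized policy have robustness factor $1/\rho$, and let $p$ be the probability that $h$ is its first item apart from $z$ and $o$.

Any other first item blocks $h$ at capacity $3L+1/2$, where the policy then collects at most $9\Lambda$. If $h$ is first, then at capacity $3L+r+1/2$ neither $a$ nor any $u_k$ fits afterwards. The rest of the policy then acts as a policy for $\mathcal J$ at capacity $r$, and it is universal if the original one is. Put $\eta=\delta/(12\Lambda)\le1/1200$. Averaging over $R$, and bounding the other policies by the optimum, we get

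$$\rho\le\frac{9+p}{10},\qquad \rho\le1-\frac p{11}-p\eta.$$

For a deterministic policy, $p\in\{0,1\}$, and hence $\rho\le\frac{10}{11}-\eta$.

For a randomized policy with $p\le1/2$, the first inequality gives $\rho\le\frac{19}{20}$. If $p>1/2$, ten times the first inequality plus eleven times the second gives $21\rho\le20-11\eta/2$. In both cases $\rho\le\frac{20}{21}-\eta/4$. Taking reciprocals proves (c). ∎

We first show that Theorem 2 cannot be improved to a fully polynomial scheme.

**Theorem 11.** *It is strongly NP-hard to decide whether an instance has a deterministic $\frac{11}{10}$-robust policy. Unless P = NP, the best deterministic robustness factor admits no FPTAS.*

*Proof.* We reduce from 3-Partition, which is strongly NP-complete [6]. Given integers $x_1,\dots,x_{3m}\in(T/4,T/2)$ with sum $mT$, it asks for a partition into $m$ groups of sum $T$.

Let $G=mT+1$. The set $\mathcal J$ has unit densities. It contains a *regular* item of size $12G+x_i$ for each $i$, and $420m$ *fillers* of size $G$. Let $L=l(\mathcal J)$ and $C_k=k(36G+T)$. The targets are $(c,\frac{11}{10}c)$ for all $c$ in

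$$R=\{C_k,\ C_k+G: 1\le k\le m\}.$$

Note that $c\le38mG\le v(\mathcal J)/11$ for all $c\in R$.

Suppose a partition exists. Each group has three items. Let $P$ offer the groups one after another, and then the fillers. For Lemma 10(a), we need

$$v(P(c+y))\ge c+\tfrac{10}{11}A(y)\qquad\text{for all }c\in R,\ y\ge0.$$

If $y<11G$ and $c\in\{C_k,C_k+G\}$, then $P$ packs the first $k$ groups and after that only fillers. It collects $c+G\lfloor y/G\rfloor=c+A(y)$.

Let $y\ge11G$. If $P$ packs everything, the bound follows from $c\le v(\mathcal J)/11$. Otherwise a filler is rejected, since less than $13G$ is free after any rejection. Then $P$ collects more than $c+y-G\ge c+\frac{10}{11}A(y)$.

Conversely, suppose a policy for $\mathcal J$ fills every capacity in $R$ exactly. Fix $k$, and consider the longest prefixes of its main path that fit into $C_k$ and into $C_k+G$. We claim that one of them has size congruent to $kT$ modulo $G$.

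If not, both runs must pack a regular item after their prefix, so both prefixes leave more than $12G$ free. The first item rejected at capacity $C_k$ is smaller than $13G$. It therefore fits at capacity $C_k+G$, where it leaves less than $G$ free. This is a contradiction.

As $G>mT$, the numbers $x_i$ of the regular items in that prefix sum to exactly $kT$. Since this holds for every $k$, the main path yields a partition.

So, if no partition exists, every policy misses some capacity in $R$ by at least 1. Lemma 10(c) then applies with $\delta=1/(2m)$. All numbers and the inverse of the resulting gap are polynomial in $m$ and $T$, which proves both claims. ∎

Finally, we rule out approximation schemes for the other three classes. The reason is that worthless items can serve as *spacers*. They shift the capacities at which a poor item happens to fit, and only one exact amount of shift may be useful. The strong guarantees of Sections 3 and 4 gain nothing from such shifts.

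**Theorem 12.** *There is a constant $\varepsilon_0>0$ such that it is NP-hard to approximate the best robustness factor within $1+\varepsilon_0$ for each of the following classes: deterministic universal policies, randomized universal policies, and randomized policies.*

*Proof.* We reduce from SubsetSum [6], with positive integers $x_1,\dots,x_m\le Z$ and target $Z$. Let $\xi=0$ for the two universal classes and $\xi=1$ for general randomized policies. Let $H=2(m+200)Z$ and $L=5H/2$. The set $\mathcal J$ is as follows.

| item | size | value |
|---|---|---|
| spacer $i$, $1\le i\le m$ | $x_i$ | $0$ |
| 55 fillers | $2Z$ each | $2$ each |
| $d$ | $10Z$ | $11$ |
| $b$ | $H$ | $120$ |
| $b'$ | $H+Z$ | $121-\xi$ |

We call $b,b'$ *heavy*, and $d$ and the fillers *light*. The light items have total size $120Z$ and total value 121. Their optimum at capacity $y$ is

$$F(y)=\begin{cases}2\lfloor y/(2Z)\rfloor,&y<10Z,\\ \min\{121,\ 1+2\lfloor y/(2Z)\rfloor\},&y\ge10Z.\end{cases}$$

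It is attained by offering $d$ and then the fillers, and our policies always offer the light items in this order. Note that $A(y)=F(y)$ for $y<H$.

We use three targets, defined through auxiliary numbers $t_k$.

| $k$ | $c_k$ | $t_k$ | $w_k$ |
|---|---|---|---|
| 1 | $H/2$ | $121-\xi/2$ | $1.1\,t_1-121$ |
| 2 | $2H+4Z$ | $243-\xi$ | $1.1\,t_2$ |
| 3 | $2H+12Z$ | $252-\xi$ | $1.1\,t_3$ |

The maximum defining $B(r)$ is attained by the largest admissible $k$. Indeed, term 0 is at most 0, and the other terms are non-negative. Term 1 is at most $12.1+242<w_2$, since $r-c_1<2H$. Term 2 is at most term 3, since $F(y+8Z)\le F(y)+9$.

The number $\Lambda$ depends only on $\xi$. It therefore suffices to verify Lemma 10(b), and also 10(a) if $\xi=0$, for solvable instances, and Lemma 10(c) with $\delta=1/6$ for unsolvable ones.

*First case: a set $S$ of spacers has size $Z$.* For $\xi=0$, let $P$ be the order

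$$b',\ S,\ b,\ \text{light items}.$$

For $\xi=1$, let $P$ use each of the following policies with probability $1/2$.

- Offer $b$, then $b'$, then the light items.
- Offer $S$, then $b'$, then $b$ only if $b'$ was packed, and then the light items.

We claim that

$$\mathbb E[v(P(r))]\ \ge\ \begin{cases}t_1,&r\ge H/2,\\ 240,&r\ge3H/2,\\ 241-\xi+F(r-2H-2Z),&r\ge2H+2Z.\end{cases}\tag{4}$$

Consider the first bound. For $\xi=0$, either $b'$ is packed, or $r<H+Z$. In the latter case $S$ keeps $b$ out, and all light items are packed. For $\xi=1$, both policies collect at least 120. The first collects less than 121 only on $[H,H+2Z)$, and the second only on $[H+2Z,H+4Z)$. These intervals are disjoint.

For $r\ge3H/2$, each policy packs both heavy items, or one heavy item and all light items. For $r\ge2H+2Z$, it packs both heavy items and has at least $r-2H-2Z$ left for the light ones. This proves (4).

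Let $\Pi$ be the order $b$, light items, $b'$, spacers. Then $v(\Pi(2L))=v(\mathcal J)$, and $\Pi$ is optimal below capacity $H$. For $H\le y<2H$, it collects $120+F(y-H)\ge A(y)-1$. Hence $B'(r)=B(r)$, except on $[3H/2,c_2)$, where $B'(r)\ge B(r)-1$.

Since $B'\le B$, the conditions of Lemma 10(a) and (b) follow from

$$11\,\mathbb E[v(P(r))]\ \ge\ 10B(r)+10\big(B(r)-B'(r)\big).$$

We check this using (4).

- For $r<c_1$, the right side is at most 0.
- For $c_1\le r<3H/2$, it is at most $10(w_1+121)=11t_1$.
- For $3H/2\le r<c_2$, it is at most $2551<11\cdot240$.
- For $r=c_2+y<c_3$ with $y\ge0$, it equals $11t_2+10F(y)$, and $P$ collects at least $t_2+F(y)$.
- For $r=c_3+y$ with $y\ge0$, it equals $11t_3+10F(y)$, and $P$ collects at least $t_3+\phi$, where $\phi=2\min\{55,\lfloor y/(2Z)\rfloor\}$. We have $F(y)=\phi$ if $\phi<10$, $F(y)=\phi+1$ if $10\le\phi<110$, and $F(y)\le121$ if $\phi=110$. In each case $11\phi\ge10F(y)$.

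*Second case: no set of spacers has size $Z$.* Let $R=\{r_1,r_2,r_3\}$ with

$$r_1=H+(1+\xi)Z-1,\qquad r_2=c_2,\qquad r_3=c_3.$$

Then $\frac{10}{11}B(r_k)=t_k$ for each $k$, and $A(r_1)=121$. Every optimal packing for $r_2$ consists of both heavy items, one filler, and spacers of total size at most $Z$. Every optimal packing for $r_3$ has the same form, with $d$ in place of the filler. Their values are $t_2$ and $t_3$.

Consider a deterministic policy, universal if $\xi=0$, that is optimal at both $r_2$ and $r_3$. All items that precede the second heavy item on its main path fit at both capacities. None of them is light, because the two packings share no light item. The spacers among them have total size at most $Z$, and hence at most $Z-1$.

Now run this policy at capacity $r_1$. If $\xi=1$, the first heavy item on the main path fits. If $\xi=0$, then $b'$ is rejected, and since the order is fixed, $b$ fits. In both cases no light item was packed before, and less than $2Z$ remains free. The policy collects only 120.

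Thus no policy of the class is optimal at all three capacities. Item values in $\mathcal J$ are integers, so the three packed values sum to at most

$$120+t_2+t_3\ \le\ t_1+t_2+t_3-\tfrac12.$$

Lemma 10(c) applies with $\delta=1/6$. ∎

The constant $\varepsilon_0$ obtained in this way is very small, and we have not tried to optimize it. Theorems 11 and 12 also apply to algorithms that output a policy instead of its factor, with a randomized policy given as an explicit distribution. If the output beats the bound in Lemma 10(c), then the main path on $\mathcal J$ of some policy in its support reveals the partition or the subset.
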